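# The delay margin of reaction–diffusion equations with time- and space-varying input delay, to within ten percent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lhachemi, Prieur and Shorten proved that predictor feedback stabilizes a self-adjoint parabolic system when an unknown input delay $D(t,\xi)$ stays close enough to its nominal value. Their condition deteriorates with the number of unstable modes. Let $\lambda>0$ be the largest eigenvalue, and let the delay vary arbitrarily in $[h_1,h_2]$. We give an explicit linear feedback that stabilizes whenever
$$\lambda(h_2-h_1)<e^{-\lambda h_1}+e^{-\lambda h_2}.$$
We prove that no causal controller, even a nonlinear and time-varying one, stabilizes when
$$\lambda(h_2-h_1)>2\ln(1+e^{-\lambda h_1}).$$
The two thresholds for $h_2-h_1$ always differ by less than 10%, and their ratio tends to 1 as $\lambda h_1\to\infty$. We also weaken the stability condition for the original controller, for every gain.

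## 1. Setting and previous results

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space such that the real space $H=L^2(\Omega,\mu)$ is infinite-dimensional. Let $A$ be self-adjoint on $H$, bounded above, and with compact resolvent. Its eigenvalues are $\lambda_1\ge\lambda_2\ge\cdots\to-\infty$, with orthonormal eigenbasis $(e_n)$. Write $\lambda=\lambda_1$. Except in Theorem 1, we assume $\lambda>0$. The setting of [1] is $\Omega=(0,1)$ with a continuous positive weight.

We consider mild solutions of
$$\dot X=AX+v,\qquad v(t,\xi)=u(t-D(t,\xi),\xi),\qquad X(0)=X_0,\tag{1}$$
with $u(t)=0$ for $t<0$. Fix $0\le h_1<h_2$ and put
$$W=h_2-h_1,\qquad \delta=W/2,\qquad D_0=(h_1+h_2)/2.$$

A controller **robustly stabilizes** (1), with rate $\kappa>0$, if there is a constant $C$ with the following property. For every $X_0\in H$ and every measurable $D:[0,\infty)\times\Omega\to[h_1,h_2]$, the closed loop has a unique solution, and
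$$\|X(t)\|+\|u(t)\|\le Ce^{-\kappa t}\|X_0\|\qquad(t\ge0).$$

### Predictor feedback

Choose $N\ge1$ with $\lambda_{N+1}<0$. Put $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ and $x=(\langle X,e_n\rangle)_{n\le N}$. Let $\varphi:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,0]$ and to $1$ on $[t_0,\infty)$. For a probability measure $\pi$ on $[h_1,h_2]$ and a gain $K\in\mathbb R^{N\times N}$, define
$$u=\sum_{n\le N}w_ne_n,\qquad w=\varphi Kz,\qquad z(t)=x(t)+\int\!\!\int_{t-\theta}^te^{(t-\theta-s)\Lambda}w(s)\,ds\,\pi(d\theta).\tag{2}$$
Set $B=\int e^{-\theta\Lambda}\pi(d\theta)$ and $F=\Lambda+BK$. We use two choices of $\pi$:

- the **one-point predictor** has unit mass at $D_0$, and is the controller of [1];
- the **two-point predictor** has mass $1/2$ at each of $h_1$ and $h_2$.

### What was known

**Theorem (Lhachemi–Prieur–Shorten [1]).** *In the setting of [1], consider the one-point predictor with $\delta<D_0$. Suppose $\|e^{Ft}\|\le Me^{-\sigma t}$ for $t\ge0$, where $\sigma>0$. Let $K_n$ be the rows of $K$. If*
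$$L:=\frac{\max(M,e^{\|F\|\delta})\sqrt N}{\sigma}\sum_{n\le N}|K_n|\,\Big(e^{\|F\|\delta}-1+\sigma\delta e^{\sigma\delta}\Big)<1,\tag{3}$$
*then the closed loop is exponentially stable, uniformly over continuous delays with values in $[h_1,h_2]$.*

To my knowledge, this is still the best result for uncertain delays that vary in both time and space. Related work on reaction–diffusion equations treats known time-independent delay profiles [2], unknown constant delays [3], and small Markov perturbations of a boundary delay [4]. For delays that depend only on time, there are sufficient conditions based on small gain, matrix inequalities and interpolation [5–8], and recent numerical synthesis methods [9].

In the negative direction, Middleton and Miller [10] bounded the range of constant delays that one *linear time-invariant* controller can tolerate. That obstruction does not extend to general controllers. Periodic controllers tolerate arbitrarily large ranges of constant, or slowly varying, delays [11, 12]. I know of no earlier bound that holds for all causal controllers and asymptotically matches an achievable bound.

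## 2. Results

The first result keeps the controller of [1].

**Theorem 1.** *Consider the one-point predictor with $F$ Hurwitz, and let*
$$g=\sup_{\omega\in\mathbb R}\|i\omega K(i\omega I-F)^{-1}\|.$$
*It robustly stabilizes (1) if*
$$\tfrac{\sqrt7}{2}\,\delta g<1.\tag{4}$$
*Moreover, $L\ge\sqrt{\max(N,2)}\;\delta g$. In particular, (3) implies (4).*

The second result uses the two-point predictor. Its condition involves only the largest eigenvalue.

**Theorem 2.** *Suppose that*
$$\lambda W<e^{-\lambda h_1}+e^{-\lambda h_2}.\tag{5}$$
*Let $\kappa>0$ satisfy*
$$(\lambda+2\kappa)\int_{h_1}^{h_2}e^{\kappa\theta}d\theta<e^{-\lambda h_1}+e^{-\lambda h_2},\tag{6}$$
*as every small $\kappa>0$ does. Take $N=\#\{n:\lambda_n\ge-\kappa\}$ and*
$$K=-\operatorname{diag}\left(\frac{2(\lambda_n+2\kappa)}{e^{-\lambda_nh_1}+e^{-\lambda_nh_2}}\right)_{n\le N}.$$
*Then the two-point predictor robustly stabilizes (1) with rate $\kappa$.*

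For the converse, let $\mathcal D$ be the set of space-independent delays $D\in C^\infty([0,\infty);[h_1,h_2])$. For a fixed $X_0$, a **causal controller** is any rule that assigns to each $D\in\mathcal D$ a locally bounded Borel function $u_D:\mathbb R\to H$, vanishing for $t<0$, such that
$$D=D'\text{ on }[0,T]\quad\Longrightarrow\quad u_D=u_{D'}\text{ on }[0,T].$$
Every well-posed non-anticipating feedback defines such a rule. We assume no linearity, continuity or time invariance. The controller may even measure the past and present values of the delay.

**Theorem 3.** *Suppose that*
$$\lambda W>2\ln(1+e^{-\lambda h_1}),\qquad\text{equivalently}\qquad e^{-\lambda\delta}+e^{-\lambda D_0}<1.\tag{7}$$
*There are $c,\gamma,\eta>0$, depending only on $\lambda,h_1,h_2$, with the following property. For every $X_0$ with $\langle X_0,e_1\rangle\ne0$ and every causal controller, some $D\in\mathcal D$ gives*
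$$\|X(t)\|+\int_{t-h_2}^t\|u(s)\|\,ds\ \ge\ c\,e^{\gamma t}\,|\langle X_0,e_1\rangle|\qquad(t=\eta,2\eta,\dots).\tag{8}$$
*Moreover, $\sup_{D\in\mathcal D}\sup_{t\ge0}\|X(t)\|=\infty$.*

For fixed $h_1$, define the **delay margin** $W^*$ as the supremum of the widths $W$ for which some causal controller robustly stabilizes (1).

**Corollary 4.** *Put $a=e^{-\lambda h_1}$. Define $W_\pm>0$ by*
$$\lambda W_-=a(1+e^{-\lambda W_-}),\qquad \lambda W_+=2\ln(1+a).$$
*For every $A$ as above and every $h_1\ge0$,*
$$W_-\le W^*\le W_+<1.1\,W_-.$$
*Also $2a(1-a)\le\lambda W^*\le2a$. Hence $W^*\sim 2e^{-\lambda h_1}/\lambda$ as $\lambda h_1\to\infty$.*

The lower bound allows all measurable delays, while the upper bound uses only smooth, space-independent ones. So spatial variation and additional unstable modes together cost less than 10% of the margin.

I do not determine where $W^*$ lies in $[W_-,W_+]$. As in [1], no bound is imposed on the rate of variation of the delay, and Theorem 3 uses this freedom.

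**Sources of the methods.** The transformation (2) is Artstein's [13], applied to the leading modes as in [1]. The constant $\sqrt7/2$ is due to Shustin and Fridman [7]. Approximating a delayed signal by the mean of its two extreme delays is a known finite-dimensional device [14], used with discrete-time predictors in [15]. Here these estimates are applied pointwise in space, before projecting onto the modes, which removes the dependence on $N$. Theorem 3 rests on an explicit random delay, made deterministic by the classical method of conditional expectations.

## 3. Proofs of Theorems 1 and 2

In this section, $\pi$ is one of the two measures above. Constants $C$ are independent of $X_0$, $D$ and time.

### 3.1 Well-posedness

Fix measurable representatives of the $e_n$. For a continuous $w$ vanishing on $(-\infty,0]$, the function
$$v(t,\xi)=\sum_{n\le N}w_n(t-D(t,\xi))e_n(\xi)$$
is jointly measurable. By Cauchy–Schwarz in $\mathbb R^N$,
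$$\|v(t)\|\le\sqrt N\sup_{t-h_2\le s\le t}|w(s)|.\tag{9}$$
This crude bound will affect only the constants $C$. Put
$$\bar v(t)=\int u(t-\theta)\,\pi(d\theta),\qquad \Delta(t)=\big(\langle v(t)-\bar v(t),e_n\rangle\big)_{n\le N}.$$
A mild solution satisfies $\dot x=\Lambda x+\int w(t-\theta)\pi(d\theta)+\Delta$ almost everywhere. Differentiating (2) gives
$$\dot z=\Lambda z+Bw+\Delta,\qquad z(0)=x(0).\tag{10}$$

With $w=\varphi Kz$, the right side of (10) is linear in $z$ and bounded by $C\sup_{[0,t]}|z|$. Picard iteration therefore gives a unique locally Lipschitz solution. It depends causally on $D$ and satisfies
$$|z(t)|\le e^{Ct}|x(0)|.\tag{11}$$

Conversely, define $w,u,v$ from this solution, and define $X$ by the variation of constants formula. The right side of the last equation in (2) then solves (10) with the same forcing $Bw+\Delta$, so it equals $z$. Thus the closed loop has a unique solution.

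### 3.2 The delay error

The next lemma is a form of the bound in [7]. We include a short proof.

**Lemma 5.** *Let $0\le f\in L^2(\mathbb R)$, $f_-(t)=\int_{t-\delta}^tf$ and $f_+(t)=\int_t^{t+\delta}f$. Then*
$$\|\max(f_-,f_+)\|_2\le\tfrac{\sqrt7}{2}\,\delta\|f\|_2.$$

*Proof.* Let $S=(f_++f_-)/2$ and $T=(f_+-f_-)/2$. Then
$$\max(f_-,f_+)^2=(S+|T|)^2\le\tfrac74S^2+\tfrac73T^2.$$
At frequency $\omega\neq0$, put $\theta=\omega\delta/2$ and $r=|\sin\theta|$. Since $\hat f_\pm=\delta\frac{\sin\theta}{\theta}e^{\pm i\theta}\hat f$,
$$\tfrac74|\hat S|^2+\tfrac73|\hat T|^2=\tfrac74\delta^2\,\frac{r^2+r^4/3}{\theta^2}\,|\hat f|^2.$$
The fraction is at most 1, because $|\theta|\ge\arcsin r\ge r+r^3/6$. Plancherel's theorem finishes the proof. ∎

For $\kappa\ge0$ and an interval $I$, write $\|f\|_I=\big(\int_Ie^{2\kappa t}|f(t)|^2dt\big)^{1/2}$. Put $t_1=t_0+h_2$ and
$$\ell_\kappa=\begin{cases}\frac{\sqrt7}{2}\,\delta e^{\kappa h_2}&\text{for the one-point predictor},\\[2pt] \frac12\int_{h_1}^{h_2}e^{\kappa\theta}d\theta&\text{for the two-point predictor}.\end{cases}$$

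**Lemma 6.** *For all $T\ge t_1$, we have $\|\Delta\|_{[t_1,T]}\le\ell_\kappa\|\dot w\|_{[t_0,T]}$.*

*Proof.* On $[t_0,T]$, the function $w=Kz$ is Lipschitz, and hence so is $u(\cdot,\xi)$ for each $\xi$. Define
$$f_\xi(s)=e^{\kappa s}\Big|\sum_{n\le N}\dot w_n(s)e_n(\xi)\Big|\,\mathbf 1_{[t_0,T]}(s).$$
By Tonelli's theorem and orthonormality,
$$\int_\Omega\|f_\xi\|_2^2\,d\mu(\xi)=\|\dot w\|_{[t_0,T]}^2.\tag{12}$$

Let $t\in[t_1,T]$, so that $[t-h_2,t-h_1]\subset[t_0,T]$. For the one-point predictor,
$$e^{\kappa t}|v-\bar v|(t,\xi)\le e^{\kappa h_2}\max\Big(\int_{t-h_2}^{t-D_0}f_\xi,\ \int_{t-D_0}^{t-h_1}f_\xi\Big).$$
For the two-point predictor,
$$(v-\bar v)(t,\xi)=\frac12\int_{t-h_2}^{t-D(t,\xi)}\partial_su(s,\xi)\,ds-\frac12\int_{t-D(t,\xi)}^{t-h_1}\partial_su(s,\xi)\,ds,$$
and so
$$e^{\kappa t}|v-\bar v|(t,\xi)\le\frac12\int_{h_1}^{h_2}e^{\kappa\theta}f_\xi(t-\theta)\,d\theta.$$

Lemma 5 in the first case, and Young's convolution inequality in the second, give
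$$\int_{t_1}^Te^{2\kappa t}|v-\bar v|^2(t,\xi)\,dt\le\ell_\kappa^2\|f_\xi\|_2^2.$$
Integrate over $\xi$, and use (12) together with Bessel's inequality $|\Delta(t)|\le\|v(t)-\bar v(t)\|$. ∎

### 3.3 A small-gain criterion

Let
$$G(\zeta)=\zeta K(\zeta I-F)^{-1}=K+KF(\zeta I-F)^{-1},\qquad g_\kappa=\sup_{\omega\in\mathbb R}\|G(-\kappa+i\omega)\|.$$

**Proposition 7.** *Let $\kappa>0$. Suppose that $F+\kappa I$ is Hurwitz, $\lambda_{N+1}<-\kappa$, and $g_\kappa\ell_\kappa<1$. Then (2) robustly stabilizes (1) with rate $\kappa$.*

*Proof.* For $t\ge t_0$, equation (10) reads $\dot z=Fz+\Delta$. Hence
$$z(t)=e^{F(t-t_0)}z(t_0)+\int_{t_0}^te^{F(t-s)}\Delta(s)\,ds,\qquad \dot w=KFz+K\Delta.\tag{13}$$
The map from $\Delta$ to $\dot w$ is causal and has transfer function $G$. Multiply by $e^{\kappa t}$, truncate $\Delta$ at $T$, and apply Plancherel's theorem and (11). This gives
$$\|\dot w\|_{[t_0,T]}\le g_\kappa\|\Delta\|_{[t_0,T]}+C|x(0)|.$$

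By (9) and (11), $\|\Delta\|_{[t_0,t_1]}\le C|x(0)|$. Lemma 6 now yields
$$\|\Delta\|_{[t_0,T]}\le g_\kappa\ell_\kappa\|\Delta\|_{[t_0,T]}+C|x(0)|.$$
These norms are finite and $g_\kappa\ell_\kappa<1$. Letting $T\to\infty$, we obtain $\|\Delta\|_{[t_0,\infty)}\le C|x(0)|$.

The function $\|e^{(F+\kappa I)t}\|$ is square integrable on $[0,\infty)$. Cauchy–Schwarz in (13), together with (11), therefore gives $|z(t)|\le Ce^{-\kappa t}|x(0)|$ for all $t\ge0$. By (2) and (9), the same bound holds for $\|u\|=|w|$, for $|x|$ and for $\|v\|$.

Finally, the component $X^\perp$ of $X$ orthogonal to $e_1,\dots,e_N$ satisfies
$$\|X^\perp(t)\|\le e^{\lambda_{N+1}t}\|X_0\|+\int_0^te^{\lambda_{N+1}(t-s)}\|v(s)\|\,ds\le Ce^{-\kappa t}\|X_0\|.\qquad∎$$

### 3.4 Proof of Theorem 1

The function $G$ is rational and proper, with no poles in some half-plane $\operatorname{Re}\zeta\ge-\kappa_0$, where $\kappa_0>0$. It is uniformly continuous there. Hence $g_\kappa\ell_\kappa\to\frac{\sqrt7}{2}\delta g$ as $\kappa\downarrow0$. Under (4), Proposition 7 applies for small $\kappa$.

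For the comparison, the inequalities $\sum|K_n|\ge\|K\|$ and $e^r-1\ge r$ give
$$L\ge\sqrt N\,\delta\,\|K\|\,M(\|F\|+\sigma)/\sigma.$$
Also $\|(i\omega I-F)^{-1}\|\le M/\sigma$ and $M\ge1$, so
$$g\le\|K\|(1+M\|F\|/\sigma)\le\|K\|\,M(\|F\|+\sigma)/\sigma.$$
Thus $L\ge\sqrt N\delta g$. If $N=1$, then $g=|K|$ and $|F|\ge\sigma$, so $L\ge2\delta g$. Since $\sqrt2>\sqrt7/2$, condition (3) implies (4). ∎

### 3.5 Proof of Theorem 2

The chosen gain gives $F=-2\kappa I$, so $G(\zeta)=\frac{\zeta}{\zeta+2\kappa}K$. The scalar factor has modulus 1 on the line $\operatorname{Re}\zeta=-\kappa$. Hence $g_\kappa=\|K\|$.

The function $r\mapsto(r+2\kappa)/(e^{-rh_1}+e^{-rh_2})$ is positive and increasing for $r\ge-\kappa$. Therefore
$$g_\kappa=\frac{2(\lambda+2\kappa)}{e^{-\lambda h_1}+e^{-\lambda h_2}}.$$
Condition (6) says exactly that $g_\kappa\ell_\kappa<1$. By the choice of $N$, we have $\lambda_{N+1}<-\kappa$. Proposition 7 applies. ∎

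## 4. Proof of Theorem 3

In this section, put $x(t)=\langle X(t),e_1\rangle$ and $y(t)=\langle u(t),e_1\rangle$. For $D\in\mathcal D$,
$$\dot x(t)=\lambda x(t)+y(t-D(t))\quad\text{almost everywhere}.\tag{14}$$
Replacing $e_1$ by $-e_1$ if necessary, assume $x_0:=x(0)>0$.

We drive the delay by a random sign. The construction makes every control value contribute zero, in expectation, to a discounted correlation between that sign and $x$.

### Step 1. A time grid

For $\eta>0$, let
$$p=\lfloor h_1/\eta\rfloor+1,\qquad q=\lfloor h_2/\eta\rfloor,\qquad \alpha=e^{\lambda\eta}.$$
Then $p\eta\geq h_1$ and $q\eta\le h_2$. As $\eta\to0$,
$$(1+\alpha^{-p})\Big(\frac{1+\alpha^{-1}}2\Big)^{q-p}\longrightarrow(1+e^{-\lambda h_1})e^{-\lambda W/2}.$$
By (7), the limit is less than 1. Fix $\eta$ such that $1\le p<q$ and
$$(1+\alpha^{-p})\Big(\frac{1+\alpha^{-1}}2\Big)^{q-p}<1.\tag{15}$$

### Step 2. Random signs and delays

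Let $\rho\in(0,1]$, to be chosen below, and let $\varepsilon=(1-\rho)/2$. Set $s_k=1$ for $k<0$. For $k\ge0$, independently, let $s_k=-s_{k-1}$ with probability $\varepsilon$, and $s_k=s_{k-1}$ otherwise.

Let $\mathcal F_k$ be generated by $s_0,\dots,s_k$, with $\mathcal F_{-1}$ trivial. Then $\mathbb E[s_{k+n}\mid\mathcal F_k]=\rho^ns_k$ for $k\ge-1$. In particular, given $\mathcal F_k$, the event $s_{k+p}=s_k$ has probability
$$b=(1+\rho^p)/2.$$

Define $d_k$ to be the least $d\in\{p,\dots,q-1\}$ with $s_{k-d}\ne s_k$. If there is none, set $d_k=q$.

We claim that, for $j\ge0$ and $p\le d\le q$,
$$\mathbb E\big[s_{j+d}\mathbf 1\{d_{j+d}=d\}\mid\mathcal F_j\big]=c_d\,s_j,\tag{16}$$
where
$$c_p=-(1-b),\qquad c_d=-b\varepsilon(1-\varepsilon)^{d-p-1}\quad(p<d<q),\qquad c_q=b\rho(1-\varepsilon)^{q-p-1}.$$
To check this, put $k=j+d$ and consider the event $\{d_k=d\}$.

- If $d=p$, the event is $s_k=-s_j$. Its conditional probability is $1-b$.
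- If $p<d<q$, the event is $-s_j=s_{j+1}=\dots=s_{k-p}=s_k$. Its conditional probability is $\varepsilon(1-\varepsilon)^{d-p-1}b$.
- If $d=q$, the event is $s_{j+1}=\dots=s_{k-p}=s_k$. It is independent of $\mathcal F_{j+1}$ and has probability $(1-\varepsilon)^{q-p-1}b$. On it $s_k=s_{j+1}$, and $\mathbb E[s_{j+1}\mid\mathcal F_j]=\rho s_j$.

This proves (16). Summing the geometric series, and using $1+\rho=2(1-\varepsilon)$, gives
$$\sum_{d=p}^qc_d=-1+(1+\rho^p)\Big(\frac{1+\rho}2\Big)^{q-p}.\tag{17}$$

Consider the continuous function
$$\Psi(\rho)=\sum_{d=p}^qc_d(\rho)\,(\alpha\rho)^{-d}.$$
By (15) and (17), $\Psi(1/\alpha)<0$. Also $\Psi(1)=\alpha^{-q}>0$. Fix a zero $\rho\in(1/\alpha,1)$ and put $\beta=\alpha\rho$. Then
$$\beta>1,\qquad \sum_{d=p}^qc_d\beta^{-d}=0.\tag{18}$$

### Step 3. A smooth delay for each sign sequence

We define $D$ recursively, starting from $D(0)=\eta d_{-1}=\eta q$.

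Suppose that $D$ has been defined on $[0,k\eta]$, depends only on $s_0,\dots,s_{k-1}$, and extends smoothly by the constant $\eta d_{k-1}$. By causality, this determines $y$ on $(-\infty,k\eta]$. Let
$$Y_k=\sup_{t\le k\eta}|y(t)|<\infty.$$
Choose $\tau_k\in(0,\eta/2]$, as a function of $s_0,\dots,s_{k-1}$, such that $2\alpha\tau_kY_k\le2^{-k-2}x_0$.

On $[k\eta,k\eta+\tau_k]$, let $D$ pass from $\eta d_{k-1}$ to $\eta d_k$ along a rescaled copy of a fixed monotone smooth step that is constant near both ends. Keep $D=\eta d_k$ on the rest of $[k\eta,(k+1)\eta]$. In this way every sign sequence gives a delay $D\in\mathcal D$.

Put
$$x_k=x(k\eta),\qquad y_j=\int_0^\eta e^{\lambda(\eta-\theta)}y(j\eta+\theta)\,d\theta.$$
Thus $y_j=0$ for $j<0$. Since $p\ge1$, both $t-D(t)$ and $t-\eta d_k$ are at most $k\eta$ when $t\in[k\eta,(k+1)\eta]$. Integrating (14) therefore gives
$$x_{k+1}=\alpha x_k+y_{k-d_k}+r_k,\qquad |r_k|\le2\alpha\tau_kY_k\le2^{-k-2}x_0.\tag{19}$$

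By causality, $x_{k+1}$, $y_k$ and $r_k$ are functions of $s_0,\dots,s_k$. All expectations below are therefore finite sums, and no measurability of the map $D\mapsto u_D$ is needed.

### Step 4. An approximate martingale

For $i,j\ge0$, let
$$R_{i,j}=\beta^{-i}s_i\mathbf 1\{d_i=i-j\}.$$
This vanishes unless $p\le i-j\le q$. Moreover,
$$\beta^{-k}s_ky_{k-d_k}=\sum_{0\le j<k}R_{k,j}\,y_j.\tag{20}$$
For $k\ge-1$, define
$$m_{k,j}=\sum_{i>k}\mathbb E[R_{i,j}\mid\mathcal F_k],\qquad Z_k=\beta^{-k}s_kx_{k+1}+\sum_{0\le j\le k}m_{k,j}\,y_j.$$
Then $Z_{-1}=\beta x_0$, and
$$|m_{k,j}|\le q\beta^{-k},\qquad m_{k,j}=0\ \text{ if }j\le k-q.\tag{21}$$

By (16) and (18), the newest control value has coefficient zero:
$$m_{k,k}=\beta^{-k}s_k\sum_{d=p}^qc_d\beta^{-d}=0.\tag{22}$$
The remaining values $y_j$, with $j<k$, are $\mathcal F_{k-1}$-measurable, and so is $x_k$. By the tower property,
$$\mathbb E[R_{k,j}+m_{k,j}\mid\mathcal F_{k-1}]=m_{k-1,j}.$$
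Using (19), (20), (22) and $\alpha\rho=\beta$, we obtain for $k\ge0$
$$\begin{aligned}\mathbb E[Z_k\mid\mathcal F_{k-1}]&=\beta^{-k}\alpha\rho\,s_{k-1}x_k+\sum_{0\le j<k}m_{k-1,j}\,y_j+\beta^{-k}\mathbb E[s_kr_k\mid\mathcal F_{k-1}]\\&\ge Z_{k-1}-2^{-k-2}x_0.\end{aligned}$$

### Step 5. A deterministic destabilizing delay

Given $s_0,\dots,s_{k-1}$, at least one of the two values of $s_k$ gives $Z_k\ge Z_{k-1}-2^{-k-2}x_0$. Choose such a value at every step. This defines a single delay $D\in\mathcal D$ along which
$$Z_k\ge\beta x_0-x_0/2\ge x_0/2\qquad\text{for all }k.$$
By (21) and (22),
$$|x_{k+1}|+q\sum_{k-q<j<k}|y_j|\ge\tfrac12\beta^kx_0\qquad(k\ge0).\tag{23}$$
We have $|y_j|\le\alpha\int_{j\eta}^{(j+1)\eta}\|u\|$ and $q\eta\le h_2$. So (23) gives (8) at $t=(k+1)\eta$, with $\gamma=(\ln\beta)/\eta$ and $c=1/(2q\alpha\beta)$.

For the last assertion, suppose that $\|X(t)\|\le\bar X$ for all $t$ and all delays in $\mathcal D$. Fix $j\ge0$ and let $k=j+p$. Follow the delay just constructed up to time $k\eta$. Then perform Step 3 once with $p$ in place of $d_k$, and keep the delay constant afterwards.

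This change does not affect $y_j$, because $j+1\le k$. Equation (19) for the modified delay gives
$$|y_j|\le(1+\alpha)\bar X+x_0.$$
Since $j$ was arbitrary, the left side of (23) is bounded in $k$. This contradicts $\beta>1$. ∎

**Remark.** The proof uses only the scalar equation (14). It therefore also applies to $\dot X=AX+\mathsf Bu(t-D(t))$ for any semigroup generator $A$ and bounded $\mathsf B$, provided $A^*$ has a real eigenvalue $\lambda>0$. The constant $c$ then also depends on $\|\mathsf B\|$.

## 5. Proof of Corollary 4

Condition (5) reads $\lambda W<a(1+e^{-\lambda W})$, which is equivalent to $W<W_-$. Condition (7) is $W>W_+$. Theorems 2 and 3 thus give $W_-\le W^*\le W_+$.

Put $\nu=\lambda W_-$, so that $\nu=a(1+e^{-\nu})$. Then $\nu\le2a$, and hence $\nu\ge a(2-\nu)\ge2a(1-a)$. Also $\lambda W_+\le2a$. This proves the asymptotic statement.

It remains to bound the ratio. Since $a\le1$ and $1+e^{-1.28}<1.28$, we have $0<\nu<1.28$. The inequality $W_+<1.1W_-$ is equivalent to $1+a<e^{0.55\nu}$. Substituting $a=\nu/(1+e^{-\nu})$, it becomes
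$$\Phi(\nu):=e^{0.55\nu}+e^{-0.45\nu}-e^{-\nu}-1-\nu>0.$$

We have $\Phi^{(6)}\ge-1$ on $[0,\infty)$. Taylor's formula, with coefficients rounded down, gives $\Phi(\nu)\ge\nu Q(\nu)$, where
$$Q(\nu)=0.1-0.2475\nu+0.1792\nu^2-0.0362\nu^3+0.0085\nu^4-0.0014\nu^5.$$
On $[0,1.28]$,
$$Q''(\nu)\ge0.3584-0.2172\nu\ge0.08.$$
Direct evaluation gives $Q(0.87)>0.0006$ and $|Q'(0.87)|<0.0005$. Hence, on this interval,
$$Q\ge0.0006-\frac{0.0005^2}{2\cdot0.08}>0.\qquad∎$$

## 6. Size of the improvement

No choice of gain lets condition (3) approach the delay margin.

**Proposition 8.** *If (3) holds for some $N,K,M,\sigma$, then*
$$2\sqrt N\,\delta\sum_{\lambda_n>0}\lambda_ne^{\lambda_nD_0}<1.\tag{24}$$

*Proof.* Since $\|F\|\ge\sigma$, we have $L\ge2\sqrt N\,\delta M\sum_n|K_n|$. Let $\lambda_n>0$. The $n$-th row of $\lambda_nI-F$ is $-e^{-\lambda_nD_0}K_n$. Multiplying it on the right by $(\lambda_nI-F)^{-1}$ gives a unit vector. Since $\|(\lambda_nI-F)^{-1}\|\le M/\lambda_n$, it follows that $M|K_n|\ge\lambda_ne^{\lambda_nD_0}$. Sum over $n$. ∎

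By contrast, condition (5) is equivalent to
$$\delta\,\lambda e^{\lambda D_0}<\cosh(\lambda\delta).$$
At fixed $D_0$, Theorem 2 thus enlarges the best $\delta$ obtainable from [1] by a factor of at least $2\sqrt N$, up to the natural limit $\delta\le D_0$. The factor is at least $2N^{3/2}$ when $\lambda_1=\dots=\lambda_N$.

The example in [1] has $\lambda_1\approx0.317$, $\lambda_2\approx0.116$, $N=2$, $D_0=1$ and $F=-0.3I$. For that controller, $g=\|K\|\approx0.847$. The results compare as follows.

| Result | Controller | Delay range | Conclusion |
|---|---|---|---|
| [1] | one-point | $[0.763,\ 1.237]$ | stable |
| Theorem 1 | same controller and gain | $[0.11,\ 1.89]$ | stable |
| Theorem 2 | two-point | $[0.763,\ 4.08]$ | stable |
| Theorem 3 | any causal controller | $[0.763,\ 4.44]$ | robust stabilization is impossible |
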